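\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ssf}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title[Polar decomposition of triple spaces]
{A short proof of the polar decomposition for triple spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

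\begin{abstract}
For $G_0=\SL(2,\R)$, $\SL(2,\C)$ or $\SO_e(n,1)$, Danielsen, Kr\"otz and
Schlichtkrull found all maximal split abelian subgroups $A$ of $G=G_0^3$
such that $G=KAH$, where $H$ is the diagonal. We give a short proof of
their theorem. The decomposition is read off from a zero of one explicit
odd function on the circle, and its failure in the remaining cases is
linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{triple space} of a group $G_0$ is the quotient $G/H$ of
$G=G_0^3$ by the diagonal $H=\diag(G_0)$. Throughout this note $G_0$ is
one of
\begin{equation}\label{groups}
\SL(2,\R),\qquad \SL(2,\C),\qquad \SO_e(n,1)\quad(n\ge2).
\end{equation}

Every reductive symmetric space has a polar decomposition $G=KAH$, with
$K$ maximal compact and $A$ split abelian \cite{FJ}. Although triple
spaces are not symmetric, Kr\"otz, Sayag and Schlichtkrull
\cite[\S4.2.2]{KSS} obtained such a decomposition for a special choice of
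$A$. Danielsen, Kr\"otz and Schlichtkrull \cite{DKS} then decided for
every maximal split abelian $A$ whether $G=KAH$. Their criterion is
Theorem~\ref{main} below, and our purpose is to simplify its proof. Polar
decompositions of general real spherical spaces were constructed later in
\cite{KKSS} and \cite{Tanaka}, but we know of no proof of the full
criterion other than the one in \cite{DKS}.

The problem is to move a given hyperbolic triangle so that its vertices
land on three given concurrent geodesics. In \cite{DKS} two vertices are
kept on their geodesics. A path of such positions is pieced together
geometrically, first in the Euclidean plane and then by analogy in the
hyperbolic plane. It is lifted to a continuous path of isometries by
two-point homogeneity, and the third vertex is seen to cross its geodesic.
Coinciding vertices have to be treated separately.

We keep only one vertex on its geodesic, and then no path has to be
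constructed. Put this vertex at the common point of the geodesics, rotate
the triangle about it by an angle $\theta$, and translate along the first
geodesic. Each of the other two vertices reaches its own geodesic at a time
given by a closed formula. The difference of the two times changes sign
when $\theta$ is increased by $\pi$, so for some $\theta$ the vertices
arrive together. Degenerate triangles and coinciding geodesics need no
separate treatment.

The reformulation in terms of triangles, the use of a half-turn together
with the intermediate value theorem, and the idea of testing the converse
on collinear points are taken from \cite{DKS}. Translation along the first
geodesic is used, in group-theoretic form, in the special case treated in
\cite{KSS}. What we add is the comparison of the two arrival times, which
replaces the sliding construction. We also shorten the converse to two
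linear computations. No result of the cited papers is used in the proofs.

The proof of Theorem~\ref{main} is complete at the end of
Section~\ref{sec polar}. The last two sections contain brief proofs of two
companion results of \cite{DKS}, on open orbits of minimal parabolic
subgroups and on the infinitesimal polar decomposition.

\section{Notation}

Fix a Cartan decomposition $\gf_0=\kf_0\oplus\ssf_0$ with maximal compact
subgroup $K_0$, and set $K=K_0^3$ and $\ssf=\ssf_0^3$. As $G_0$ has real
rank one, a maximal abelian subspace of $\ssf$ is a product
\begin{equation}\label{lines}
\af=\af_1\times\af_2\times\af_3
\end{equation}
of three lines $\af_j\subset\ssf_0$. We write $A_j=\exp\af_j$ and
$A=A_1\times A_2\times A_3$.

The first two groups in \eqref{groups} are double covers of $\SO_e(2,1)$
and $\SO_e(3,1)$. The kernels lie in $K_0$, so passing to the quotient does
not affect whether $G=KAH$. We therefore take $G_0=\SO_e(n,1)$ and
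$K_0=\SO(n)$, and we identify $\R^n$ with $\ssf_0$ by
\[
u\mapsto X_u=\begin{pmatrix}0&u\\u^t&0\end{pmatrix}.
\]

We also use $\R^n$ as a model of the hyperbolic space $G_0/K_0$. A point
$z\in\R^n$ has the \emph{lift}
\[
\hat z=\bigl(z,\sqrt{1+|z|^2}\,\bigr)\in\R^{n+1}
\]
to the hyperboloid, and $g\cdot z$ is defined as the point with lift
$g\hat z$. This action of $G_0$ is transitive, and the stabilizer $K_0$ of
$0$ acts by ordinary rotations.

Let $u\in\R^n$ be a unit vector, let $v\perp u$, and put
$r=\sqrt{1+|v|^2}$. The lift of $r\sinh(s)\,u+v$ has last coordinate
$r\cosh s$, so the addition formula for $\sinh$ gives
\begin{equation}\label{boost}
\exp(tX_u)\cdot\bigl(r\sinh(s)\,u+v\bigr)=r\sinh(s+t)\,u+v .
\end{equation}
Taking $v=0$ and $s=0$, we see that the orbit $A_j\cdot0$ is the line
$\af_j\subset\R^n$ itself.

\section{Polar decomposition}\label{sec polar}

\begin{theorem}[{\cite[Thm.~3.2]{DKS}}]\label{main}
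For $G_0$ in \eqref{groups} and $\af$ as in \eqref{lines},
\[
G=KAH\quad\Longleftrightarrow\quad\dim(\af_1+\af_2+\af_3)=2 .
\]
In particular, each of these triple spaces has a polar decomposition.
\end{theorem}

Taking inverses turns $G=KAH$ into $G=HAK$. The latter says that for all
$g_1,g_2,g_3\in G_0$ some $g\in G_0$ satisfies $gg_j\in A_jK_0$ for
$j=1,2,3$. With $z_j=g_j\cdot0$, this reads as follows.

\begin{property}\label{place}
For all $z_1,z_2,z_3\in\R^n$ there is $g\in G_0$ with $g\cdot z_j\in\af_j$
for $j=1,2,3$.
\end{property}

The arrival times are supplied by the next lemma.

\begin{lemma}\label{time}
Let $\R u\ne\ell$ be two lines through $0$ in a plane $E\subset\R^n$, with
$|u|=1$, and let $a_t=\exp(tX_u)$. There is a continuous odd function
$\tau\colon E\to\R$ such that $a_{\tau(z)}\cdot z\in\ell$ for all $z\in E$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates $(x,y)$ on $E$ with $u=(1,0)$. Then $\ell$
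has an equation $x=cy$. The function
\[
\tau(x,y)=\arsinh\frac{cy}{\sqrt{1+y^2}}-\arsinh\frac{x}{\sqrt{1+y^2}}
\]
is continuous and odd, and $a_{\tau(x,y)}\cdot(x,y)=(cy,y)$ by
\eqref{boost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $E=\af_1+\af_2+\af_3$ is a plane. The three lines are not all
equal, so one of them differs from both of the others. Renumber so that
this line is $\af_1=\R u$, with $|u|=1$, and let $\tau_2$ and $\tau_3$ be
the functions of Lemma~\ref{time} for $\ell=\af_2$ and $\ell=\af_3$.

Let $z_1,z_2,z_3\in\R^n$. After applying an element of $G_0$ we have
$z_1=0$, and after a further rotation $z_2,z_3\in E$. Let $k_\theta\in K_0$
rotate $E$ by the angle $\theta$ and fix $E^\perp$. The continuous function
\[
f(\theta)=\tau_2(k_\theta z_2)-\tau_3(k_\theta z_3)
\]
satisfies $f(\pi)=-f(0)$, so it vanishes at some $\theta$. For this
$\theta$ put $t=\tau_2(k_\theta z_2)=\tau_3(k_\theta z_3)$ and
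$g=a_tk_\theta$. Then $g\cdot z_1=a_t\cdot0\in\af_1$, and
$g\cdot z_j\in\af_j$ for $j=2,3$ by the lemma. Thus Property~\ref{place}
holds.

If the sum is not a plane, it has dimension $1$ or $3$. We show that
Property~\ref{place} fails, using that $G_0$ acts linearly on lifts. Let
$e_1,e_2$ be the first two standard basis vectors of $\R^n$.

In dimension $1$, the lifts of the points of $\af_1=\af_2=\af_3$ lie in the
plane $\af_1\times\R$. No $g$ maps the linearly independent lifts of
$0,e_1,e_2$ into this plane.

In dimension $3$, take $(z_1,z_2,z_3)=(0,e_1,-e_1)$. Then
$\hat z_2+\hat z_3=2\sqrt2\,\hat z_1$, and hence
\[
g\cdot z_2+g\cdot z_3=2\sqrt2\,(g\cdot z_1)\qquad(g\in G_0).
\]
The sum of the $\af_j$ is direct, so if $g\cdot z_j\in\af_j$ for all $j$,
then all three points $g\cdot z_j$ are $0$. This is impossible, since the
$z_j$ are distinct.
\end{proof}

\section{Spherical decomposition}

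The second classification in \cite{DKS} is obtained there by computing the
dimensions of intersections of parabolic subalgebras. It can also be seen
from the classical action of the M\"obius group on triples of points.

\begin{proposition}[{\cite[Prop.~6.1]{DKS}}]
A minimal parabolic subalgebra $\pf=\pf_1\times\pf_2\times\pf_3$ of $\gf$
satisfies $\gf=\pf+\hf$ exactly when the $\pf_j$ are pairwise different.
\end{proposition}

\begin{proof}
The group $G_0$ acts doubly transitively on the boundary sphere
$S=\R^{n-1}\cup\{\infty\}$ by M\"obius transformations, and the minimal
parabolic subalgebras of $\gf_0$ correspond to the points of $S$ as their
isotropy algebras. Let $q_j$ correspond to $\pf_j$. Then $\gf=\pf+\hf$
means that evaluation of vector fields,
\[
\gf_0\to T_{q_1}S\oplus T_{q_2}S\oplus T_{q_3}S,
\]
is onto. This fails if two of the $q_j$ coincide. Otherwise we may assume
$q_2=0$ and $q_3=\infty$. Dilations and rotations of $\R^{n-1}$ fix these
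two points. They give the fields $q\mapsto\lambda q+Bq$ with $\lambda\in\R$
and $B\in\so(n-1)$, which take every value at $q_1\ne0$. So the image
contains the first summand, and by symmetry it contains all three.
\end{proof}

\section{Infinitesimal polar decomposition}

The argument of Section~\ref{sec polar} also gives the flat version of the
theorem.

\begin{proposition}[{\cite[Lemma~7.2]{DKS}}]
With $\af$ as in \eqref{lines}, the equality
$\ssf=\Ad(K\cap H)\af+\ssf\cap\hf$ is equivalent to
$\dim(\af_1+\af_2+\af_3)=2$.
\end{proposition}

\begin{proof}
The equality is Property~\ref{place} with $G_0$ replaced by the motion
group $\SO(n)\ltimes\R^n$. Lemma~\ref{time} holds for the translations
$a_t\cdot z=z+tu$, with $\tau(x,y)=cy-x$, and the motion group acts
linearly on the lifts $\hat z=(z,1)$. The proof of Theorem~\ref{main} now
applies word for word, with $2$ in place of $2\sqrt2$.
\end{proof}

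\end{document}
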